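\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{quest}[thm]{QUESTION}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\G}{\Gamma}
\newcommand{\GL}{{\bf GL}}
\newcommand{\whG}{\widehat{G}}
\newcommand{\wtM}{\widetilde{M}}
\newcommand{\cont}{2^{\aleph_0}}

\begin{document}

\title{Existence and smooth realization of wild solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak solenoid is an inverse limit of finite coverings of a closed manifold $M$. It is wild if the discriminant groups of its monodromy action do not stabilize on small transversals. Hurder and Lukina constructed uncountably many wild solenoids when $G=\pi_1(M)$ is a torsion-free subgroup of finite index in ${\bf SL}(n,\mZ)$, $n\geq 3$, and later when $G$ is the Heisenberg group. We show that it suffices for $G$ to have a linear representation, over any field, whose image is not virtually abelian. There are then continuum many asymptotic discriminants, each shared by continuum many non-homeomorphic wild solenoids over $M$. Thus if $G$ is linear or virtually solvable, or if $\dim M\leq 3$, wild solenoids over $M$ exist exactly when $G$ is not virtually abelian. For an arbitrary closed manifold, we show that the number of wild solenoids is either zero or the continuum. Finally, we construct a $C^\infty$-foliation of codimension two with continuum many non-homeomorphic wild solenoids among its minimal sets, which disproves a conjecture of Hurder and Lukina.
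\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $M$ be a closed connected smooth manifold with fundamental group $G$. A \emph{weak solenoid over $M$} is the inverse limit $\cS$ of a tower
$$M=M_0\longleftarrow M_1\longleftarrow M_2\longleftarrow\cdots$$
of connected finite coverings, each of degree at least two. The study of these spaces goes back to McCord \cite{McCord} and Schori \cite{Schori}. The fiber of $\cS\to M$ is a Cantor space $X$, on which $G$ acts minimally and equicontinuously by monodromy.

The restrictions of this action to a shrinking sequence of clopen sets determine a sequence of profinite \emph{discriminant groups} and surjections $\cD_0\to\cD_1\to\cdots$. The solenoid is \emph{stable} if these maps are eventually injective, and is \emph{wild} otherwise. This distinction arose in the Molino theory of Dyer, Hurder and Lukina \cite{DHL}. Hurder and Lukina showed that the tail of the sequence, called the \emph{asymptotic discriminant}, is an invariant of the homeomorphism type of $\cS$, and used it to prove the following.

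\begin{thm}\cite[Theorem~1.10]{HLwild}\label{thm-HL}
If $G$ is torsion-free and of finite index in ${\bf SL}(n,\mZ)$, where $n\geq 3$, then a closed manifold with fundamental group $G$ is the base of uncountably many pairwise non-homeomorphic wild solenoids.
\end{thm}

The proof uses the congruence subgroup property. The same authors later obtained uncountable families for the Heisenberg group, with topologically free monodromy \cite[Theorem~1.14]{HLprime}, \cite[Theorem~1.4]{HLnil}. Further wild actions come from groups acting on rooted trees \cite{HLlimit}, and from dense subgroups of products and wreath products of finite groups, in the work of \'Alvarez L\'opez, Barral Lij\'o, Lukina and Nozawa \cite{ABLN}. These constructions rely on explicit finite quotients of the groups involved. Our main theorem needs no such information.

\begin{thm}\label{thm-main1}
Suppose that $G=\pi_1(M)$ has a representation $\rho\colon G\to\GL(d,F)$, over a field $F$ of any characteristic, whose image is not virtually abelian. Then there are $\cont$ distinct asymptotic discriminants, each of which is realized by $\cont$ pairwise non-homeomorphic wild solenoids over $M$.

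These solenoids can be chosen so that every point of the fiber has stabilizer $\ker\rho$. In particular, if $\rho$ is faithful, then the monodromy actions are free and all leaves are simply connected.
\end{thm}

Theorem~\ref{thm-HL} and the existence of uncountably many wild Heisenberg solenoids are special cases. The number $\cont$ cannot be increased, as $G$ has only countably many subgroups of finite index. For the following classes of manifolds the hypothesis is also necessary.

\begin{cor}\label{cor-main}
Suppose that $G=\pi_1(M)$ is linear over some field, or that $G$ is virtually solvable, or that $\dim M\leq 3$. If $G$ is virtually abelian, then every weak solenoid over $M$ is stable. Otherwise, there are $\cont$ wild solenoids over $M$ with pairwise distinct asymptotic discriminants.
\end{cor}

Our second theorem places no restriction on $G$. Following Caprace, Reid and Willis \cite{CRW}, we call a closed subgroup of a profinite group \emph{locally normal} if its normalizer is open.

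\begin{thm}\label{thm-main2}
For every closed connected manifold $M$, the following are equivalent:
\begin{enumerate}
\item there is a wild solenoid over $M$;
\item there are $\cont$ pairwise non-homeomorphic wild solenoids over $M$;
\item the profinite completion of $\pi_1(M)$ contains an ascending sequence of locally normal subgroups, the closure of whose union is not locally normal.
\end{enumerate}
\end{thm}

Our third theorem concerns the realization of such families in smooth dynamics. Clark and Hurder \cite{CH} realized certain solenoids over tori as minimal sets of smooth foliations. These solenoids are stable. Hurder and Lukina conjectured that no wild solenoid occurs as a minimal set of a $C^2$-foliation \cite[Conjecture~1.13]{HLwild}. Recall that a group is \emph{large} if a subgroup of finite index maps onto a free group of rank two.

\begin{thm}\label{thm-main3}
Suppose that $\pi_1(M)$ is large. Then some $\mS^2$-bundle over a finite cover of $M$ carries a $C^\infty$-foliation of codimension two, with a transverse invariant area form, whose minimal sets include $\cont$ wild solenoids over $M$ with pairwise distinct asymptotic discriminants.
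\end{thm}

Taking $M$ to be a surface of genus two, we see that the conjecture fails for a $C^\infty$-foliation of a closed $4$-manifold.

Section~\ref{sec-solenoids} recalls the invariants we use, and Section~\ref{sec-models} proves Theorem~\ref{thm-main2}. Section~\ref{sec-linear} contains the main step toward Theorem~\ref{thm-main1}: a finitely generated linear group has a separating sequence of finite quotients whose exponents are pairwise coprime, up to a bounded factor. This takes the place of the congruence subgroup property. Theorem~\ref{thm-main1} and Corollary~\ref{cor-main} are proved in Section~\ref{sec-wild}, and Theorem~\ref{thm-main3} in Section~\ref{sec-smooth}.

\section{Weak solenoids and return equivalence}\label{sec-solenoids}

In this section, we fix notation and give two ways of telling solenoids apart. Throughout, $G$ is finitely generated, and a \emph{Cantor action} is a minimal equicontinuous action on a Cantor space. The weak solenoids over $M$ are the suspensions $(\wtM\times X)/G$ of the Cantor actions of $G=\pi_1(M)$, where $\wtM$ is the universal cover. The leaf through $x\in X$ is the covering of $M$ which corresponds to the stabilizer of $x$. See \cite[Section~5]{HLwild}.

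\subsection{The asymptotic discriminant}

A non-empty clopen set $U\subset X$ is \emph{adapted} if each translate of $U$ equals $U$ or is disjoint from it. Its stabilizer $G_U$ has finite index in $G$, and $\cH_U$ denotes the image of $G_U$ in ${\rm Homeo}(U)$. Cantor actions on $X$ and $X'$ are \emph{return equivalent} if there are adapted sets $U\subset X$, $U'\subset X'$ and a homeomorphism $U\to U'$ which conjugates $\cH_U$ onto $\cH_{U'}$.

Choose adapted sets $U_0\supset U_1\supset\cdots$ whose intersection is a point $x$. The discriminant group $\cD_n$ is the stabilizer of $x$ in the uniform closure $\overline{\cH_{U_n}}$, which is a profinite group. Restriction defines surjections $\cD_n\to\cD_{n+1}$. The action, and its suspension, are \emph{wild} if infinitely many of these have non-trivial kernel.

Two such sequences $\{\cD_n\}$ and $\{\cD'_n\}$ are \emph{tail equivalent} if there are increasing indices $n_i$, $m_i$ and surjective homomorphisms
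\begin{equation}\label{eq-tail}
\cD_{n_1}\to\cD'_{m_1}\to\cD_{n_2}\to\cD'_{m_2}\to\cdots
\end{equation}
such that the composition of any two consecutive arrows is the restriction map. The tail equivalence class is the \emph{asymptotic discriminant}. We use the following known results; the first is due to Clark, Hurder and Lukina \cite{CHL}.

\begin{thm}\label{thm-invariance}
\mbox{}
\begin{enumerate}
\item Homeomorphic weak solenoids have return equivalent monodromy actions \cite[Theorem~2.13, Corollary~2.16]{HLwild}.
\item The asymptotic discriminant of a weak solenoid, and the property of being wild, are independent of the choices above and depend only on its homeomorphism type \cite[Theorem~1.9, Section~4]{HLwild}.
\end{enumerate}
\end{thm}

\subsection{Distinguishing solenoids}

For a profinite group $\cD$, let $\sigma(\cD)$ be the set of primes which divide the order of some continuous finite quotient of $\cD$. The use of such sets of primes as invariants follows \cite{HLwild,HLprime}.

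\begin{lemma}\label{lem-primes}
If $\{\cD_n\}$ and $\{\cD'_n\}$ are tail equivalent, then for each $n$ there is $m$ with $\sigma(\cD'_m)\subset\sigma(\cD_n)$.
\end{lemma}
\begin{proof}
For a prime $\ell$, the map $z\mapsto z^\ell$ on a finite group is onto exactly when $\ell$ does not divide its order. By compactness, this map is onto for a profinite group $\cD$ exactly when $\ell\notin\sigma(\cD)$. Its surjectivity passes to all homomorphic images, and by \eqref{eq-tail} some $\cD'_m$ is an image of $\cD_n$.
\end{proof}

\begin{lemma}\label{lem-countable}
Up to $G$-equivariant homeomorphism, only countably many Cantor actions of $G$ are return equivalent to a given one.
\end{lemma}
\begin{proof}
Fix $X$, and suppose $X'$ is return equivalent to $X$ by way of $U$ and $U'$. Transporting the action of $H=G_{U'}$ from $U'$ to $U$ gives a homomorphism $\alpha\colon H\to\cH_U$. The translates of $U'$ partition $X'$, so $X'$ is equivariantly homeomorphic to the induced space $G\times_H U$, where $H$ acts on $U$ through $\alpha$. Thus the triple $(H,U,\alpha)$ determines $X'$. There are countably many subgroups $H$ of finite index and countably many clopen sets $U$. For each pair there are countably many $\alpha$, because $H$ is finitely generated and $\cH_U$ is countable.
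\end{proof}

\section{Algebraic models and wild criteria}\label{sec-models}

In this section, we express wildness in terms of locally normal subgroups, and then show that a single wild action gives rise to continuum many.

\subsection{Homogeneous models}\label{subsec-models}

We use the construction attributed to Lenstra in \cite{FO}; see also \cite[Section~7.2]{HLwild}. Let $G\to P$ be a homomorphism with dense image in a profinite group. Choose open normal subgroups $P=V_0\supset V_1\supset\cdots$ with trivial intersection. For a closed subgroup $D\subset P$, set
\begin{equation}\label{eq-core}
K_n(D)=\bigcap_{v\in V_n}vDv^{-1}.
\end{equation}
These groups form an ascending chain in $D$.

If $D$ has infinite index, then $G$ acts on $P/D$ by a Cantor action. Every Cantor action of $G$ has this form, with $P=\whG$ the profinite completion. A $G$-equivariant homeomorphism $P/D\to P/D'$ is $P$-equivariant by continuity, so one exists only if $D$ and $D'$ are conjugate in $P$.

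The sets $U_n=V_nD/D$ are adapted and shrink to the base point. The stabilizer of $U_n$ in $G$ has dense image in the open subgroup $V_nD$, and the kernel of the action of $V_nD$ on $U_n$ is $K_n(D)$. Hence
\begin{equation}\label{eq-disc}
\overline{\cH_{U_n}}\cong V_nD/K_n(D),\qquad \cD_n\cong D/K_n(D),
\end{equation}
and restriction corresponds to the quotient maps. So the action is stable exactly when the chain $K_n(D)$ is eventually constant.

\subsection{Unstable subgroups}

Let $D^*$ denote the closure of $\bigcup_n K_n(D)$.

\begin{lemma}\label{lem-criterion}
Each $K_n(D)$ is locally normal in $P$, and every locally normal subgroup of $P$ contained in $D$ lies in some $K_n(D)$. The chain $K_n(D)$ is eventually constant if and only if $D^*$ is locally normal.
\end{lemma}
\begin{proof}
The group $K_n(D)$ is normalized by $V_n$. A locally normal subgroup $L\subset D$ is normalized by some $V_n$, and then $L\subset K_n(D)$. If the chain is eventually constant, then $D^*$ is one of its terms. Conversely, if $D^*$ is locally normal, then $D^*\subset K_n(D)$ for some $n$, and the chain is constant from there on.
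\end{proof}

\begin{defn}
A subgroup $D\subset P$ is \emph{unstable} if it is the closure of the union of an ascending sequence of locally normal subgroups, but is not itself locally normal.
\end{defn}

By Lemma~\ref{lem-criterion}, a closed subgroup $D$ is unstable if and only if $D=D^*$ and $D$ is not locally normal. Such a subgroup is not open, so it has infinite index, and the action on $P/D$ is wild.

\begin{lemma}\label{lem-open}
An open subgroup $E$ of an unstable subgroup $D$ is unstable.
\end{lemma}
\begin{proof}
Choose $k$ with $D\cap V_k\subset E$, so that $E=D\cap EV_k$. For $n\geq k$, the group $K_n(D)\cap E=K_n(D)\cap EV_k$ is normalized by $V_n$. These groups ascend, and their union is dense in $E$ since $E$ is open in $D=D^*$. If $E$ were locally normal, it would lie in some $K_n(D)$. That term would have finite index in $D$, so the chain $K_n(D)$ would be eventually constant, contrary to Lemma~\ref{lem-criterion}.
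\end{proof}

\begin{prop}\label{prop-tree}
If $P$ has an unstable subgroup, then it has $\cont$ pairwise non-conjugate unstable subgroups.
\end{prop}
\begin{proof}
Let $D$ be unstable. For each finite binary word $w$, of length $|w|$, we construct an open subgroup $D_w$ of $D$, a subgroup $L_w\subset D_w$ which is locally normal in $P$, and an open normal subgroup $N_w$ of $P$, such that for $i=0,1$:
\begin{enumerate}
\item[(a)] $L_w\subset L_{wi}\subset D_{wi}\subset D_w$;
\item[(b)] $L_{wi}N_w=D_{wi}N_w$, and this group is not normalized by $V_{|w|}$;
\item[(c)] $D_{w1}N_w$ is a proper subgroup of $D_{w0}N_w$.
\end{enumerate}

Begin with $D_\emptyset=D$ and $L_\emptyset=\{1\}$. Suppose $D_w$ and $L_w$ are given. By Lemma~\ref{lem-open}, $D_w$ is not locally normal, so $L_w$ is a proper closed subgroup of $D_w$. Choose a proper open subgroup $D_{w1}$ of $D_w$ containing $L_w$, and set $D_{w0}=D_w$. Both groups are unstable, so neither is normalized by $V_{|w|}$. Now $D_{wi}$ is the intersection of the descending chain $\{D_{wi}V_k\}_k$. Hence for all large $k$, the groups $D_{w0}V_k$ and $D_{w1}V_k$ are distinct, and neither is normalized by $V_{|w|}$. Let $N_w=V_k$ for such a $k$. For $n$ large, $L_{wi}=K_n(D_{wi})$ contains $L_w$ by Lemma~\ref{lem-criterion}, and it maps onto the finite group $D_{wi}N_w/N_w$ because $D_{wi}=D_{wi}^*$. This completes the recursion.

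For $\omega\in\{0,1\}^{\mN}$, write $\omega|n$ for its initial word of length $n$, and let $E_\omega$ be the closure of $\bigcup_n L_{\omega|n}$. If $wi$ is an initial word of $\omega$, then $L_{wi}\subset E_\omega\subset D_{wi}$ by (a), and so $E_\omega N_w=D_{wi}N_w$ by (b). It follows from (b) that no $V_n$ normalizes $E_\omega$. Thus $E_\omega$ is unstable. If $\omega\neq\omega'$ have longest common initial word $w$, then by (c) the images of $E_\omega$ and $E_{\omega'}$ in $P/N_w$ have different orders, so these groups are not conjugate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main2}}

Take $P=\whG$. Condition (3) says that $P$ has an unstable subgroup. If the action on $P/D$ is wild, then $D^*$ is unstable by Lemma~\ref{lem-criterion}, so (1) implies (3). If (3) holds, Proposition~\ref{prop-tree} gives $\cont$ wild Cantor actions of $G$, no two of which are equivariantly homeomorphic. By Theorem~\ref{thm-invariance}(1) and Lemma~\ref{lem-countable}, each homeomorphism type occurs at most countably often among their suspensions. This gives (2), which clearly implies (1). \qed

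\section{Finite quotients of linear groups}\label{sec-linear}

In this section, $\G\subset\GL(d,F)$ is a finitely generated group. We show that if $\G$ is not virtually abelian, then it is dense in a profinite group which contains an infinite product of non-abelian finite normal subgroups. We write $\exp Q$ for the exponent of a finite group $Q$.

\subsection{Almost coprime quotients}

The first lemma combines Mal'cev's proof of residual finiteness (see \cite[Chapter~4]{Wbook}) with the use of Dirichlet's theorem familiar from Minkowski's bound for finite linear groups. The essential point is that $e$ depends neither on $m$ nor on $\Sigma$.

\begin{lemma}\label{lem-coprime}
There is an even integer $e\geq 2$ with the following property. For every integer $m\geq1$ and every finite set $\Sigma\subset\G\setminus\{1\}$, there is a homomorphism $\theta$ from $\G$ onto a finite group $Q$ such that $1\notin\theta(\Sigma)$ and $\gcd(m,\exp Q)$ divides $e$.
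\end{lemma}
\begin{proof}
We have $\G\subset\GL(d,R)$ for a finitely generated subring $R\subset F$. If $F$ has characteristic $p>0$, then by Noether normalization $R$ is a finite module over a polynomial subring $R_0=\mF_p[t_1,\ldots,t_\nu]$. If $F$ has characteristic zero, apply Noether normalization to $R\otimes\mQ$ and clear denominators. After replacing $R$ by $R[1/c]$ for a suitable integer $c\geq1$, it is a finite module over a polynomial subring $R_0=\mZ[1/c][t_1,\ldots,t_\nu]$. In either case, suppose $r$ elements generate $R$ as an $R_0$-module, and set
$$N=dr,\qquad E(t)=\prod_{j=1}^N(t^j-1).$$
Define $e=2p^NE(p)$ in characteristic $p$, and $e=E(2)E(3)$ in characteristic zero. Both are even.

Now let $m$ and $\Sigma$ be given. Choose a non-zero entry of the matrix $g-1$ for each $g\in\Sigma$, and let $a\in R$ be their product. As $R$ is a domain, the constant term $b$ of a monic equation of least degree for $a$ over $R_0$ is a non-zero element of $aR\cap R_0$.

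Let $q$ range over the powers of $p$ in characteristic $p$, and over the primes not dividing $c$ in characteristic zero. For all large $q$, the image of $b$ in $\mF_q[t_1,\ldots,t_\nu]$ is a non-zero polynomial of degree less than $q$. Evaluation at a suitable point then gives a ring homomorphism $R_0\to\mF_q$ which does not kill $b$. Its kernel is a maximal ideal, so by the lying-over theorem the $\mF_q$-algebra $R\otimes_{R_0}\mF_q$ is non-zero. It has dimension at most $r$, and thus maps onto a field $k$ with $[k:\mF_q]\leq r$. The image of $b$ in $k$ is non-zero, hence so is the image of $a$. Therefore the induced map $\theta\colon\G\to\GL(d,k)$ kills no element of $\Sigma$. Let $Q$ be its image.

By restriction of scalars, $Q$ embeds in $\GL(N,\mF_q)$. A semisimple element of this group has its eigenvalues in extensions of $\mF_q$ of degree at most $N$, so its order divides $E(q)$. The order of a unipotent element divides $({\rm char}\,\mF_q)^N$. By the Jordan decomposition,
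$$\exp Q\ \text{ divides }\ ({\rm char}\,\mF_q)^N E(q).$$

It remains to choose $q$. In characteristic $p$, write $m=p^um'$ with $m'$ prime to $p$, and take a large power $q$ of $p$ with $q\equiv p\pmod{m'}$. Then $E(q)$ is prime to $p$ and $E(q)\equiv E(p)\pmod{m'}$, so $\gcd(m,\exp Q)$ divides $p^NE(p)$. In characteristic zero, write $m=2^um'$ with $m'$ odd. By Dirichlet's theorem there are arbitrarily large primes $q>m$ with $q\equiv3\pmod{2^u}$ and $q\equiv2\pmod{m'}$. For these,
$$\gcd(m,q^NE(q))=\gcd(2^u,E(3))\cdot\gcd(m',E(2)),$$
which divides $e$.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem-law}
If $\G$ is not virtually abelian, then for every $e\geq1$ there are $x,y\in\G$ with $[x^e,y^e]\neq1$.
\end{lemma}
\begin{proof}
Otherwise the $e$-th powers generate an abelian normal subgroup of $\G$. Over an algebraic closure of $F$, its Zariski closure ${\bf A}$ is an abelian normal subgroup of the Zariski closure ${\bf G}$ of $\G$. The quotient ${\bf G}/{\bf A}$ is a linear algebraic group, by Chevalley's theorem, and the image of $\G$ in it has finite exponent. A finitely generated linear torsion group over any field is finite \cite[Chapter~4]{Wbook}. Hence the abelian group $\G\cap{\bf A}$ has finite index in $\G$, a contradiction.
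\end{proof}

\subsection{Infinite products}

\begin{prop}\label{prop-product}
Suppose that $\G$ is not virtually abelian. Then for $i\geq1$ there are surjections $\theta_i\colon\G\to Q_i$ onto finite groups, subgroups $A_i\subset B_i\subset Q_i$, and pairwise distinct primes $\ell_i$, such that:
\begin{enumerate}
\item each $g\in\G\setminus\{1\}$ satisfies $\theta_i(g)\neq1$ for all large $i$;
\item $B_i$ is normal in $Q_i$, and the closure $P$ of the image of $\theta=(\theta_i)\colon\G\to\prod_iQ_i$ contains $\prod_iB_i$;
\item $A_i$ is a cyclic $\ell_i$-group which is not normal in $B_i$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $e$ from Lemma~\ref{lem-coprime}, and then $x,y$ from Lemma~\ref{lem-law}. Write $\G\setminus\{1\}$ as an increasing union of finite sets $\Sigma_i$, each containing $[x^e,y^e]$. Define $\theta_i$ recursively by applying Lemma~\ref{lem-coprime} to $\Sigma_i$ and
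$$m_i=e^2\prod_{j<i}\exp Q_j.$$
Then (1) holds. Call a prime \emph{good} if it does not divide $e$. Since $\gcd(m_i,\exp Q_i)$ divides $e$, we have:
\begin{enumerate}
\item[(a)] a good prime divides $\exp Q_i$ for at most one index $i$;
\item[(b)] if a prime $\ell$ divides $e$, then the $\ell$-part of $\exp Q_i$ divides $e$.
\end{enumerate}
For (b), note that $m_i$ is divisible by a higher power of $\ell$ than $e$ is.

Call an element of $Q_i$ \emph{good} if its order is a power of a good prime, and let $B_i$ be the subgroup generated by the good elements. It is normal in $Q_i$. By (b), every $e$-th power in $Q_i$ has order prime to $e$, so it is a product of good elements. Thus $B_i$ contains $\theta_i(x^e)$ and $\theta_i(y^e)$, and is not abelian.

Let $z=\theta_i(g)$ be a good element. By (a), its order is prime to $\exp Q_j$ for every $j\neq i$. So for each $k$ there is an integer $s_k$ which is congruent to $1$ modulo the order of $z$, and is divisible by $\exp Q_j$ for all $j\leq k$ with $j\neq i$. The sequence $\theta(g^{s_k})$ converges to the element whose $i$-th coordinate is $z$ and whose other coordinates are trivial. Hence $P$ contains each factor $B_i$. As $P$ is closed, (2) follows.

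Suppose that every good element generates a normal subgroup of $B_i$. Then $B_i$ is a product of such normal subgroups, so only good primes divide its order. In particular, its order is odd. Every subgroup of $B_i$ is generated by elements of prime power order, which are now all good, so every subgroup of $B_i$ is normal. By Dedekind's theorem, a group of odd order with this property is abelian, a contradiction. So some good element generates a subgroup $A_i$ which is not normal in $B_i$. Its order is a non-trivial power of a good prime $\ell_i$, and these primes are distinct by (a).
\end{proof}

\section{Families of wild solenoids}\label{sec-wild}

In this section, we build wild actions from Proposition~\ref{prop-product}. As in \cite[Section~8]{HLwild}, the isotropy groups are infinite products of non-normal finite subgroups.

\subsection{Proof of Theorem~\ref{thm-main1}}

Apply Proposition~\ref{prop-product} to $\G=\rho(G)$, and map $G$ to $P$ by $\theta\circ\rho$. Let $V_n\subset P$ consist of the elements whose first $n$ coordinates are trivial. Let $I$ be an infinite set of positive integers divisible by $3$, and let $J$ be any set of positive integers congruent to $1$ modulo $3$. Define
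$$D_{I,J}=\prod_{i\in I}A_i\times\prod_{i\in J}B_i\ \subset P,$$
with trivial factors in the remaining coordinates. This closed subgroup has infinite index, since it intersects the infinite group $\prod_{i\equiv2\ (3)}B_i$ trivially. Let $\cS_{I,J}$ be the suspension over $M$ of the action of $G$ on $P/D_{I,J}$.

We first compute the discriminant groups. Conjugation acts coordinatewise and preserves each $B_i$, so \eqref{eq-core} gives
$$K_n(D_{I,J})=\prod_{i\in I}C_{n,i}\times\prod_{i\in J}B_i,\qquad C_{n,i}=\bigcap_{v\in V_n}v_iA_iv_i^{-1},$$
where $v_i$ is the $i$-th coordinate of $v$. If $i\leq n$, then $C_{n,i}=A_i$. If $i>n$, then $B_i\subset V_n$, and $C_{n,i}$ is a proper subgroup of $A_i$ because $A_i$ is not normal in $B_i$. By \eqref{eq-disc},
\begin{equation}\label{eq-computed}
\cD_n\cong\prod_{i\in I,\ i>n}A_i/C_{n,i},\qquad \sigma(\cD_n)=\{\ell_i\mid i\in I,\ i>n\}.
\end{equation}
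The sets $\sigma(\cD_n)$ are not eventually constant, so $\cS_{I,J}$ is wild.

Suppose that $\cS_{I,J}$ and $\cS_{I',J'}$ have the same asymptotic discriminant. By Lemma~\ref{lem-primes} and \eqref{eq-computed}, the set $I'\setminus I$ is finite, and by symmetry so is $I\setminus I'$. Only countably many sets have finite symmetric difference with a given one, so we obtain $\cont$ asymptotic discriminants as $I$ varies.

Next fix $I$. The groups \eqref{eq-computed} and the maps between them do not depend on $J$, so all the $\cS_{I,J}$ have the same asymptotic discriminant. On the other hand, the conjugacy class of $D_{I,J}$ determines the coordinates on which its projection is non-trivial, and so determines $J$. By Theorem~\ref{thm-invariance}(1) and Lemma~\ref{lem-countable}, we obtain $\cont$ homeomorphism types as $J$ varies.

Finally, suppose that $g\in G$ fixes a point of $P/D_{I,J}$. Then $\theta(\rho(g))$ lies in a conjugate of $D_{I,J}$, so $\theta_i(\rho(g))=1$ for all $i\equiv2\pmod 3$. By Proposition~\ref{prop-product}(1), $\rho(g)=1$. Thus every stabilizer equals $\ker\rho$. \qed

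\subsection{Proof of Corollary~\ref{cor-main}}

If $G$ is virtually abelian, then $\whG$ has an open abelian subgroup $V$. For any closed subgroup $D$, the group $D\cap V$ is locally normal and has finite index in $D$. By Lemma~\ref{lem-criterion}, some $K_n(D)$ has finite index in $D$, so the chain is eventually constant. Hence all Cantor actions of $G$ are stable.

Now assume that $G$ is not virtually abelian. It suffices to find a subgroup of finite index with a linear image which is not virtually abelian, since Theorem~\ref{thm-main1} then applies to the induced representation of $G$. This is immediate if $G$ is linear. It also holds if $G$ is large, since the free group of rank two embeds in ${\bf SL}(2,\mZ)$.

Suppose $G$ has a solvable subgroup $H$ of finite index, with derived series $H^{(k)}$. Let $k$ be least such that $H/H^{(k+1)}$ is not virtually abelian. Then $H/H^{(k)}$ is virtually abelian, so $H/H^{(k+1)}$ has a metabelian subgroup $L$ of finite index. The group $L$ is finitely generated, is not virtually abelian, and is a quotient of a subgroup of finite index in $G$. By a theorem of Wehrfritz \cite{Wmeta}, every finitely generated metabelian group embeds in a finite product of groups $\GL(d_j,F_j)$, where the $F_j$ are fields. The image of $L$ in at least one factor is not virtually abelian, as required.

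Lastly, the fundamental group of a closed manifold of dimension at most three is virtually solvable or large. This is classical in dimensions one and two. In dimension three it is a known consequence of geometrization and of Agol's theorem \cite{Agol}; see \cite{AFW}. \qed

\section{Wild solenoids as minimal sets}\label{sec-smooth}

In this section, we construct two diffeomorphisms of the sphere which generate a group with continuum many wild minimal sets. Rotations of nested discs are a classical way to produce odometers \cite{BF}, and a foliated version of this method is developed in \cite{CH}. Here we assign the rotations alternately to two generators. The resulting recursion \eqref{eq-recursion} is a version, with varying degrees, of the one defining the Basilica group of Grigorchuk and \.Zuk \cite{GZ}.

\subsection{Two diffeomorphisms of the sphere}

Regard the closed unit disc $\Delta_\emptyset\subset\mC$ as a subset of $\mS^2$, and choose an area form on $\mS^2$ which is Euclidean on this disc. Fix a smooth function $\beta\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. For a closed round disc $\Delta\subset\Delta_\emptyset$ with center $c$ and radius $\lambda$, define
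$$\tau_{\Delta,t}(z)=c+\exp\big(2\pi\sqrt{-1}\,t\,\beta(|z-c|/\lambda)\big)\,(z-c).$$
This is a smooth area-preserving flow on $\mS^2$, supported in the interior of $\Delta$. On the concentric disc $\frac12\Delta$ of half the radius, it is the rotation through the angle $2\pi t$.

The topological group ${\rm Diff}^\infty(\mS^2)$ is completely metrizable; fix a complete metric $\delta$ for it. We define discs $\Delta_w$ and pairwise distinct primes $q_w$, indexed by finite binary words, together with diffeomorphisms $F_n$. Begin with $F_{-2}=F_{-1}={\rm id}$. Suppose that the pairwise disjoint discs $\Delta_w$ with $|w|=n$ have been chosen. Choose distinct primes $q_w$, not used before, and set
$$r_w=\tau_{\Delta_w,1/q_w},\qquad T_n=\prod_{|w|=n}r_w,\qquad F_n=F_{n-2}\circ T_n.$$
As these primes tend to infinity, $T_n$ tends to the identity. So we can take them large enough that $\delta(F_n,F_{n-2})<2^{-n}$. Then choose closed round discs $\Delta_{w0},\Delta_{w1}\subset\frac12\Delta_w$ such that
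\begin{equation}\label{eq-disjoint}
\text{the discs } r_w^j(\Delta_{wi}),\quad 0\leq j<q_w,\ i=0,1,\quad\text{are pairwise disjoint.}
\end{equation}
Small discs about two points at different positive distances from the center will do. This completes the recursion. The limits
$$f_0=\lim_{k\to\infty}F_{2k}=T_0T_2T_4\cdots,\qquad f_1=\lim_{k\to\infty}F_{2k+1}=T_1T_3T_5\cdots$$
exist in ${\rm Diff}^\infty(\mS^2)$ and preserve area. Let $\Lambda$ be the group they generate.

\subsection{Invariant Cantor sets}

Fix $\omega\in\{0,1\}^{\mN}$, and abbreviate $\Delta_{\omega|n}$, $q_{\omega|n}$, $r_{\omega|n}$ by $\Delta_n$, $q_n$, $r_n$. Set
$$X_\omega=\prod_{n\geq0}\mZ/q_n\mZ,\qquad U_n=\{x\in X_\omega\mid x_0=\cdots=x_{n-1}=0\}.$$
A \emph{cylinder of length $n$} is obtained by prescribing the first $n$ coordinates. Let $W$ be the group of all maps of $X_\omega$ of the form
$$(x_k)_k\mapsto\big(x_k+c_k(x_0,\ldots,x_{k-1})\big)_k,$$
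for arbitrary functions $c_k$. This profinite group is the iterated wreath product of the groups $\mZ/q_k\mZ$. It permutes the cylinders of each length, so it acts equicontinuously.

Let $s_n\in W$ add $1$ to the coordinate $x_n$ if $x\in U_n$, and fix all other points. The products $\phi_n=s_ns_{n+2}s_{n+4}\cdots$ converge in $W$. Each $\phi_n$ preserves $U_n$, is the identity outside $U_n$, and satisfies
\begin{equation}\label{eq-recursion}
\phi_n=s_n\phi_{n+2}.
\end{equation}

\begin{lemma}\label{lem-embedding}
There is a topological embedding $h_\omega\colon X_\omega\to\mS^2$ such that $f_i\circ h_\omega=h_\omega\circ\phi_i$ for $i=0,1$.
\end{lemma}
\begin{proof}
For $x\in X_\omega$, consider the sets
$$\Delta(x_0,\ldots,x_{k-1})=r_0^{x_0}r_1^{x_1}\cdots r_{k-1}^{x_{k-1}}(\Delta_k).$$
Each factor $r_j^{x_j}$ is applied to a subset of $\frac12\Delta_j$, where $r_j$ is a rigid rotation of order $q_j$. So these sets are well defined, and are round discs of radius at most $2^{-k}$. They decrease as $k$ grows, and by \eqref{eq-disjoint} different words of the same length give disjoint discs. Let $h_\omega(x)$ be their point of intersection. Then $h_\omega$ is an embedding.

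We claim that $T_n\circ h_\omega=h_\omega\circ s_n$. If $x\in U_n$, then $h_\omega(x)\in\Delta_n$, where $T_n=r_n$, and the claim follows from the displayed formula. Otherwise, let $j<n$ be the first index with $x_j\neq0$. Then $h_\omega(x)\in r_j^{x_j}(\Delta_{j+1})$. By \eqref{eq-disjoint} and the disjointness of the discs of level $j$, this set misses every $\Delta_w$ with $|w|=j+1$. The union of the latter discs contains the support of $T_n$, so $T_n$ fixes $h_\omega(x)$. This proves the claim, and the lemma follows by composing and passing to the limit.
\end{proof}

Thus $\Lambda$ acts on $X_\omega$ through the subgroup $\langle\phi_0,\phi_1\rangle$ of $W$.

\begin{prop}\label{prop-smoothwild}
The action of $\Lambda$ on $X_\omega$ is a wild Cantor action. Distinct sequences $\omega$ give distinct asymptotic discriminants.
\end{prop}
\begin{proof}
The sets $U_n$ are adapted and shrink to a point. We show by induction that $\cH_{U_n}$ contains the restrictions to $U_n$ of $\phi_n$ and $\phi_{n+1}$. This is clear for $n=0$. The map $\phi_{n+2}$ preserves $U_{n+1}$ and is the identity outside it. By \eqref{eq-recursion}, $\phi_n$ therefore agrees with $s_n$ outside $U_{n+1}$, and cyclically permutes the $q_n$ cylinders of length $n+1$ in $U_n$. For $x\in U_{n+1}$ we get
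$$\phi_n^{q_n}(x)=s_n^{q_n}\phi_{n+2}(x)=\phi_{n+2}(x).$$
Both $\phi_{n+1}$ and $\phi_n^{q_n}$ preserve $U_{n+1}$, so the assertion for $n$ implies that for $n+1$.

In particular, the stabilizer of $U_n$ acts transitively on the cylinders of length $n+1$ in $U_n$. By induction, $\Lambda$ acts transitively on the cylinders of each length, so the action is minimal.

The restriction of $\phi_n\phi_{n+1}\phi_n^{-1}$ to $U_n$ is a non-trivial element of $\cH_{U_n}$. It is supported in $\phi_n(U_{n+1})$, which is disjoint from $U_{n+1}$. Hence it lies in the kernel of $\cD_n\to\cD_{n+1}$. This holds for every $n$, so the action is wild.

The group $\overline{\cH_{U_n}}$ is a closed subgroup of the iterated wreath product of the groups $\mZ/q_k\mZ$ with $k\geq n$. Since $\cD_n$ is non-trivial,
$$\emptyset\neq\sigma(\cD_n)\subset\{q_{\omega|k}\mid k\geq n\}.$$
Let $\omega'\neq\omega$ have discriminant groups $\cD'_m$, and choose $n$ with $\omega|n\neq\omega'|n$. As the primes $q_w$ are distinct, each of the non-empty sets $\sigma(\cD'_m)$ is disjoint from $\sigma(\cD_n)$. By Lemma~\ref{lem-primes}, the two asymptotic discriminants differ.
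\end{proof}

\subsection{Proof of Theorem~\ref{thm-main3}}

Since $G$ is large, some subgroup $H$ of finite index maps onto $\Lambda$, and so acts on $\mS^2$. The suspension $Y=(\wtM\times\mS^2)/H$ is a sphere bundle over the finite cover $M'=\wtM/H$ of $M$. The slices $\wtM\times\{z\}$ descend to a $C^\infty$-foliation of $Y$ of codimension two, and the area form on $\mS^2$ gives a transverse invariant area form.

By Lemma~\ref{lem-embedding} and Proposition~\ref{prop-smoothwild}, each
$$\cS_\omega=(\wtM\times h_\omega(X_\omega))/H\subset Y$$
is a minimal set of this foliation. It is the suspension of a Cantor action of $H$, so it is a weak solenoid over $M'$, and hence over $M$. By Proposition~\ref{prop-smoothwild} and Theorem~\ref{thm-invariance}(2), the solenoids $\cS_\omega$ are wild and have pairwise distinct asymptotic discriminants. \qed

\subsection{Remarks and questions}

The codimension in Theorem~\ref{thm-main3} is the least possible. By Sacksteder's theorem \cite{Sack}, an exceptional minimal set of a $C^2$-foliation of codimension one on a closed manifold has a leaf with contracting holonomy, which rules out equicontinuity. We also note that the radii of the discs above decay very rapidly, and $h_\omega$ is only claimed to be a topological embedding. So the obstruction discussed in \cite{ABLN}, which concerns bi-Lipschitz embeddings for a prescribed metric, does not apply.

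For actions of finitely generated groups, linearity cannot be weakened to residual finiteness in Corollary~\ref{cor-main}. Kionke and Schesler \cite{KS} constructed infinite, finitely generated, residually finite torsion groups whose profinite completions are hereditarily just infinite. In such a completion every locally normal subgroup is trivial or open, so by Lemma~\ref{lem-criterion} all Cantor actions of these groups are stable. We do not know whether this can happen for the fundamental group of a closed manifold.

\begin{quest}
Does every finitely presented, residually finite group which is not virtually abelian admit a wild Cantor action?
\end{quest}

The solenoids in Theorem~\ref{thm-main2} are distinguished by a counting argument, which leaves the following open.

\begin{quest}
If there is a wild solenoid over $M$, must the wild solenoids over $M$ realize $\cont$ asymptotic discriminants?
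\end{quest}

\end{document}
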